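\documentclass[12pt]{amsart}
\usepackage{amsmath, amscd, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator*{\colim}{colim}

\title{Tambara Functors and Maps with Disjoint Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Brun's theorem that the zeroth homotopy
groups of an $E_\infty$ ring spectrum with an action of a finite group
form a Tambara functor. The transfer of a class is computed by choosing
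representing maps with disjoint supports and laying them side by side.
For such representatives Tambara's relations, including the
distributive law, are equalities of maps of spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Tambara \cite{Tambara} axiomatized the way in
which restrictions, additive transfers and multiplicative transfers
(norms) interact in examples such as the representation rings of the
subgroups of $G$. The resulting structures are now called Tambara
functors. Their characteristic axiom is a distributive law, which
rewrites a norm of a transfer as a transfer of a norm.

Our purpose is to give a short proof of the main result of Brun's paper
\cite{Brun}. We write $[-,-]_G$ for morphisms in the $G$-equivariant
stable homotopy category indexed on a complete universe.

\begin{thm}[Brun]
\label{main}
  Let $T$ be an orthogonal $G$-spectrum which is a commutative ring
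  spectrum or an algebra over an $E_\infty$ $G$-operad. Then the groups
  $$\widetilde T(X) = [\Sigma^\infty X_+,T]_G,$$
  for finite $G$-sets $X$, form a Tambara functor, naturally in $T$.
  Its restrictions, transfers and ring structures are the usual ones.
\end{thm}

No cofibrancy or fibrancy is assumed. Let $\W_G$ be the Witt vector
functor of Dress and Siebeneicher \cite{DS}. As in \cite{Brun}, the
theorem combines with the algebraic results of \cite{BrunWitt} to give
the following.

\begin{cor}
\label{witt}
  Let $R$ be the ring of $G$-invariant elements of $\pi_0(T)$. There is
  a natural ring homomorphism $\W_G(R) \to \pi_0^G(T)$.
\end{cor}

Brun proves Theorem \ref{main} by organizing indexed wedges and smash
products of spectra with Laplaza's coherence theorem, deriving these
functors through a study of cofibrations, and then checking Tambara's
relations for Pontryagin--Thom maps. Strickland gives another proof in
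\cite{Strickland}; we do not undertake a detailed comparison with it.
Angeltveit and Bohmann \cite{AB} prove a graded version using the
derived norm functor of Hill, Hopkins and Ravenel \cite{HHR}, and
Blumberg and Hill \cite{BH} treat algebras over $N_\infty$ operads. The
theorem also has space-valued refinements, proved with
$\infty$-categories by Cnossen, Haugseng, Lenz and Linskens \cite{CHLL}
and by Fan \cite{Fan}; see \cite{LLP} for the comparison with strictly
commutative ring spectra.

The proof given here takes place in the spaces $T(V)$. Maps
$S^V \to T(V)$ with pairwise disjoint supports can be added without
making any choice. Multiplication distributes over this addition
exactly, because a product is the base point as soon as one factor is.
So what has to be shown is that every class has representatives with
disjoint supports, and that the class of their sum does not depend on
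the representatives. This is Lemma \ref{key}, whose proof is a chain of
three homotopies. From stable homotopy theory we take only the
description \eqref{colimit} of $\widetilde T(X)$ as a colimit. We use no
derived smash powers, no coherence theorem and no Wirthm\"uller
isomorphism. The operad action is used as it is given, so the
replacement of $T$ by a strictly commutative ring spectrum, which
\cite{Brun} quotes, is not needed either.

The operations themselves are the known ones. The formula for the norm
goes back to Greenlees and May \cite{GM}; see also Schwede
\cite[Section 11]{SchwedeLectures}. Lemma \ref{class} is standard,
compare \cite[Section 3.1]{SchwedeGlobal}. Indexing by translation
categories is taken from \cite{Brun}, and the geometric fact behind the
distributive law, that a product of embeddings is an embedding, appears
in \cite[Section 7.2]{Brun}. Partial addition of disjoint objects is
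familiar from Segal's configuration spaces \cite{Segal}, and the proof
of Lemma \ref{key} is an interchange argument in the manner of Eckmann
and Hilton. Our contribution is the use of that lemma to define the
transfer, after which the relations hold on representatives.

Section \ref{sectambara} recalls Tambara's axioms, and Section
\ref{secfamilies} describes the representatives that we work with.
Transfers are constructed in Section \ref{sectransfer}. Norms are
constructed in Section \ref{secnorm}, where Theorem \ref{main} is
proved. Section \ref{secwitt} deduces Corollary \ref{witt}.

\section{Tambara Functors}
\label{sectambara}

All $G$-sets are finite, and all maps between them are equivariant. The
material of this section is due to Tambara \cite{Tambara}.

\begin{defn}
\label{exponential}
  The \emph{exponential diagram} of $A \xrightarrow{p} X
  \xrightarrow{f} Y$ is
  $$
  \begin{CD}
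    X @<p<< A @<e<< X' \\
    @VfVV @. @VV{f'}V \\
    Y @= Y @<q<< Y'.
  \end{CD}
  $$
  Here $Y'$ is the set of pairs $(y,s)$, where $y \in Y$ and
  $s \colon f^{-1}(y) \to A$ satisfies $p(s(x)) = x$ for all $x$, with
  the action $g(y,s) = (gy,gsg^{-1})$. Further $q(y,s) = y$, the map
  $f'$ is the projection from $X' = X \times_Y Y'$, and
  $e(x,(y,s)) = s(x)$.
\end{defn}

A morphism from $X$ to $Y$ in Tambara's category $U^G_+$ is an
isomorphism class of diagrams $X \leftarrow A \to B \to Y$. To compose
it with $Y \leftarrow C \to D \to Z$, put $B' = B \times_Y C$, let
$B' \leftarrow C' \to D' \to D$ be the new maps in the exponential
diagram of $B' \to C \to D$, and take
$$X \leftarrow A \times_B C' \to D' \to Z.$$
Products in $U^G_+$ are given by disjoint unions. A \emph{Tambara
functor} is a product-preserving functor from $U^G_+$ to sets whose
values are groups under the addition induced by the fold maps
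$\nabla \colon X \amalg X \to X$.

\begin{lem}
\label{axioms}
  Suppose given a set $S(X)$ for every $G$-set $X$, and functions
  $f^* \colon S(Y) \to S(X)$ and $f_+, f_\bullet \colon S(X) \to S(Y)$
  for every $f \colon X \to Y$, with the following properties.
  \begin{enumerate}
  \item The maps $f^*$ form a contravariant functor taking finite
    disjoint unions to products. The maps $f_+$ and the maps
    $f_\bullet$ form covariant functors.
  \item For every pull-back square
    $$
    \begin{CD}
      X' @>{k'}>> X \\
      @V{f'}VV @VVfV \\
      Y' @>k>> Y
    \end{CD}
    $$
    we have $k^* f_+ = f'_+ k'^*$ and
    $k^* f_\bullet = f'_\bullet k'^*$.
  \item For every exponential diagram we have
    $f_\bullet p_+ = q_+ f'_\bullet e^*$.
  \item The operation $\nabla_+$ makes every $S(X)$ an abelian group.
  \end{enumerate}
  Then sending $X \xleftarrow{r} A \xrightarrow{n} B \xrightarrow{t} Y$
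  to $t_+ n_\bullet r^*$ defines a Tambara functor.
\end{lem}

\begin{proof}
  For an isomorphism $h$, property (2) gives
  $h_+ = h_\bullet = (h^*)^{-1}$. Hence $t_+ n_\bullet r^*$ depends only
  on the isomorphism class of the diagram. In a composite
  $t'_+ n'_\bullet r'^* \, t_+ n_\bullet r^*$, move the inner transfer
  to the left, first by (2) and then by (3). Next move $n_\bullet$ to
  the left of the resulting restrictions by (2), and collect terms by
  (1). The three diagrams used are those which define composition in
  $U^G_+$, so we have a functor. It preserves products by (1) and takes
  values in groups by (4).
\end{proof}

\section{Families of Maps}
\label{secfamilies}

Spaces are compactly generated and weak Hausdorff; in particular their
points are closed. In this section and the next, $T$ is any orthogonal
spectrum with an action of $G$. Thus we have based $G$-spaces $T(V)$,
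continuously functorial for isometries of finite-dimensional real inner
product spaces $V$, and associative, unital, natural structure maps
$$T(V) \wedge S^W \to T(V \oplus W), \qquad z \wedge w \mapsto z \cdot w.$$
Fix a complete $G$-universe $\U$. The usual description of equivariant
stable homotopy groups \cite[Chapter III]{MM} reads
\begin{equation}
\label{colimit}
  \widetilde T(X) = \colim_{U \subset \U} \, [X_+ \wedge S^U, T(U)]^G,
\end{equation}
naturally in $X$. Here $U$ runs through the finite-dimensional
subrepresentations, $G$ acts on $T(U)$ through both $T$ and $U$, and the
brackets denote equivariant homotopy classes of based maps of spaces.
This is a contravariant functor of $X$ taking finite disjoint unions to
products.

To define norms we must allow $U$ to vary over $X$. A \emph{bundle} $V$
on $X$ consists of finite-dimensional inner product spaces $V_x$ for
$x \in X$ and isometries $g \colon V_x \to V_{gx}$ forming an action of
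$G$. An \emph{embedding} $j \colon V \to V'$ is an equivariant
collection of linear isometric embeddings $V_x \to V'_x$.

\begin{defn}
  A \emph{family} on $X$ of \emph{level} $V$ is a collection $u$ of
  based maps
  $$u_x \colon S^{V_x} \to T(V_x), \qquad x \in X,$$
  with $u_{gx}(gv) = g u_x(v)$. On the right, $g$ acts through both $T$
  and $V$. Homotopies are understood to be through families.
\end{defn}

An embedding $j \colon V \to V'$ turns $u$ into a family $j_*u$ of level
$V'$, given by
$$(j_*u)_x(jv + w) = (j u_x(v)) \cdot w, \qquad v \in V_x, \quad
  w \in V'_x, \quad w \perp jV_x.$$
This family depends continuously on $j$, and $(jk)_* = j_*k_*$. In these
terms \eqref{colimit} is the colimit of the sets of homotopy classes of
families of constant level $X \times U$, taken along the maps $j_*$ for
the inclusions $j$.

Every bundle $V$ embeds in some $X \times U$, because each $V_x$ lies in
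the $G$-representation $\bigoplus_{x' \in X} V_{x'}$. For such an
embedding $j$, we let $[u] \in \widetilde T(X)$ be the element
represented by $j_*u$.

\begin{lem}
\label{class}
  The class $[u]$ does not depend on $j$. It is unchanged by homotopy
  and by the operations $k_*$. If $[u] = [u']$, and if $j$ and $j'$
  embed the levels of $u$ and $u'$ in $X \times U$, then $j_*u$ and
  $j'_*u'$ become homotopic after enlarging $U$.
\end{lem}

\begin{proof}
  Given embeddings $j_0, j_1 \colon V \to X \times U$, enlarge $U$ so
  that there is a third embedding $j_2$ whose image is orthogonal to
  both. For $i = 0,1$ the embeddings
  $\cos(\theta) j_i + \sin(\theta) j_2$, $0 \le \theta \le \pi/2$, form
  a path from $j_i$ to $j_2$. Hence $(j_0)_*u \simeq (j_1)_*u$. The
  other statements now follow from $(jk)_* = j_*k_*$ and the definition
  of the colimit.
\end{proof}

In particular we may identify families whose levels differ by a
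canonical isometry, such as a regrouping of direct summands. For
$f \colon X \to Y$ and a family $u$ on $Y$ of level $V$, the formula
$(f^*u)_x = u_{f(x)}$ defines a family of level $f^*V$, and
$[f^*u] = f^*[u]$.

\section{Additive Transfer}
\label{sectransfer}

By the \emph{support} of a based map we mean the open set on which its
value is not the base point.

\begin{defn}
  Let $p \colon A \to X$ be a map of $G$-sets and let $V$ be a bundle on
  $X$. A family $u$ of level $p^*V$ is \emph{$p$-disjoint} if, for each
  $x \in X$, the maps $u_a \colon S^{V_x} \to T(V_x)$ with
  $a \in p^{-1}(x)$ have pairwise disjoint supports. In that case
  $p_+u$ is the family of level $V$ for which $(p_+u)_x$ agrees with
  each of these $u_a$ on its support and is the base point elsewhere.
\end{defn}

The map $(p_+u)_x$ is continuous. It is constant if $p^{-1}(x)$ is
empty. Otherwise it agrees with $u_a$ on the closed set where all the
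other $u_b$ take the base point as value, and these finitely many sets
cover $S^{V_x}$. For the same reason a homotopy through $p$-disjoint
families induces a homotopy of their sums. If $j \colon V \to V'$ is an
embedding and $u$ is $p$-disjoint, then $(p^*j)_*u$ is $p$-disjoint and
\begin{equation}
\label{stable}
  p_+\bigl((p^*j)_*u\bigr) = j_*(p_+u).
\end{equation}

\begin{lem}
\label{key}
  Every element of $\widetilde T(A)$ is the class of a $p$-disjoint
  family. If $u$ and $u'$ are $p$-disjoint and $[u] = [u']$, then
  $[p_+u] = [p_+u']$.
\end{lem}

\begin{proof}
  Let $W$ be the bundle on $X$ whose fiber $W_x$ has the set $p^{-1}(x)$
  as an orthonormal basis. For $a \in p^{-1}(x)$ and $0 \le t \le 1$
  define a based map $\kappa^t_a \colon S^{W_x} \to S^{W_x}$ by
  $$
  \kappa^t_a(w) =
  \begin{cases}
    \dfrac{w - ta}{1 - 2t\,|w - ta|} & \text{if } 2t\,|w - ta| < 1, \\[2ex]
    \infty & \text{otherwise.}
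  \end{cases}
  $$
  This is continuous in $(t,w)$; at $w = \infty$ use
  $|\kappa^t_a(w)| \ge |w| - 1$. We have
  $\kappa^t_{ga}(gw) = g\kappa^t_a(w)$ and $\kappa^0_a = \id$. The
  support of $\kappa^1_a$ is the open ball of radius $1/2$ about $a$,
  and these balls are pairwise disjoint.

  For any family $u$ of level $p^*V$, define a family $u\kappa^t$ of
  level $p^*(V \oplus W)$ by
  $$(u\kappa^t)_a(v,w) = u_a(v) \cdot \kappa^t_a(w).$$
  The support of this map lies in the product of the supports of $u_a$
  and $\kappa^t_a$. Therefore
  \begin{itemize}
  \item[(a)] $u\kappa^1$ is $p$-disjoint for every $u$;
  \item[(b)] if $u$ is $p$-disjoint, then so is $u\kappa^t$ for every $t$.
  \end{itemize}
  Moreover $u\kappa^0 = (p^*i)_*u$ for the inclusion
  $i \colon V \to V \oplus W$. Every element of $\widetilde T(A)$ is the
  class of a family $u$ of constant level, and
  $[u] = [u\kappa^0] = [u\kappa^1]$. So (a) proves the first statement.

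  For the second, embed the two bundles on $X$ in a sufficiently large
  $X \times U$. By Lemma \ref{class} and \eqref{stable} we may then
  assume that $u$ and $u'$ have the same level and are homotopic, though
  not necessarily through $p$-disjoint families. Consider the homotopies
  $$u\kappa^0 \simeq u\kappa^1 \simeq u'\kappa^1 \simeq u'\kappa^0.$$
  The outer two are through $p$-disjoint families by (b), and the middle
  one is so by (a). Taking sums and using \eqref{stable} we obtain
  $i_*(p_+u) \simeq i_*(p_+u')$.
\end{proof}

We can now define $p_+ \colon \widetilde T(A) \to \widetilde T(X)$ by
$p_+[u] = [p_+u]$ for $p$-disjoint $u$. This is the usual transfer:
for $u$ of constant level, $p_+(u\kappa^1)$ is the Pontryagin--Thom
collapse for the embeddings $p^{-1}(x) \subset W_x$, followed by $u$.

\begin{prop}
\label{additive}
  The maps $f_+$ are functorial, they satisfy $k^*f_+ = f'_+k'^*$ for
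  every pull-back square, and $\nabla_+$ is the usual addition of
  $\widetilde T(X)$.
\end{prop}

\begin{proof}
  Clearly $\id_+ = \id$. Given $A \xrightarrow{p} X \xrightarrow{f} Y$,
  represent an element of $\widetilde T(A)$ by an $fp$-disjoint family
  $u$. Then $u$ is $p$-disjoint, $p_+u$ is $f$-disjoint, and
  $f_+p_+u = (fp)_+u$.

  In a pull-back square as in Lemma \ref{axioms}, the map $k'$
  identifies the fiber of $f'$ over $y'$ with the fiber of $f$ over
  $k(y')$. So if $u$ is $f$-disjoint, then $k'^*u$ is $f'$-disjoint and
  $f'_+k'^*u = k^*f_+u$.

  Finally, two elements of \eqref{colimit} are added by compressing
  representatives into the two half-spaces of some $U = U' \oplus \R$
  and joining them. The compressed maps form a $\nabla$-disjoint family
  on $X \amalg X$ representing the given pair, and joining them is the
  operation $\nabla_+$.
\end{proof}

\section{Multiplicative Transfer}
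\label{secnorm}

Let $\CO$ be an operad in $G$-spaces. We index its spaces $\CO(F)$ by
finite sets $F$, functorially in bijections. If a subgroup $H$ of $G$
acts on $F$, then it acts on $\CO(F)$ through both $\CO$ and $F$. We
need one property of $\CO$:
\begin{equation}
\label{connected}
  \text{$\CO(F)^H$ is non-empty and path connected for all such $H$ and $F$.}
\end{equation}
This holds for the commutative operad, where every $\CO(F)$ is a point.
It also holds for an $E_\infty$ $G$-operad in the sense of
\cite[Chapter VII]{LMS}. Indeed, for such an operad $\CO(n)^\Gamma$ is
by definition contractible whenever $\Gamma \le G \times \Sigma_n$ meets
$\Sigma_n$ trivially, and $\CO(F)^H$ is the case where $\Gamma$ is the
graph of the action of $H$ on $F$.

From now on $T$ is an $\CO$-algebra in orthogonal $G$-spectra. By the
universal property of the smash product, the action consists of maps
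$$\CO(F)_+ \wedge \bigwedge_{i \in F} T(V_i) \to
  T\Bigl(\bigoplus_{i \in F} V_i\Bigr), \qquad
  c \wedge (z_i)_{i \in F} \mapsto c(z_i)_{i \in F}.$$
They are $G$-equivariant, natural for isometries and for bijections of
$F$, and compatible with the unit and the composition of $\CO$. They
commute with the structure maps, in the sense that
\begin{equation}
\label{multilinear}
  c(z_i \cdot w_i)_{i \in F} =
  \bigl(c(z_i)_{i \in F}\bigr) \cdot (w_i)_{i \in F}.
\end{equation}
In the commutative case $c(z_i)_{i \in F}$ is just the product of the
$z_i$, and the choices of $c$ below can be ignored.

\begin{construction}
  A \emph{multiplication} for $f \colon X \to Y$ is a collection $c$ of
  points $c_y \in \CO(f^{-1}(y))$ with $c_{gy} = gc_y$. The space of
  multiplications is the product of the spaces $\CO(f^{-1}(y))^{G_y}$
  over representatives $y$ of the orbits of $Y$. By \eqref{connected} it
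  is non-empty and path connected.

  For a bundle $V$ on $X$, put
  $(f_\oplus V)_y = \bigoplus_{x \in f^{-1}(y)} V_x$. For a family $u$
  of level $V$, define a family $f^c_\bullet u$ of level $f_\oplus V$ by
  $$(f^c_\bullet u)_y(v) = c_y\bigl(u_x(v_x)\bigr)_{x \in f^{-1}(y)},
    \qquad v = (v_x)_{x \in f^{-1}(y)}.$$
\end{construction}

\begin{prop}
\label{multiplicative}
  The formula $f_\bullet[u] = [f^c_\bullet u]$ defines a map
  $\widetilde T(X) \to \widetilde T(Y)$ which does not depend on $c$.
  These maps are functorial and satisfy
  $k^*f_\bullet = f'_\bullet k'^*$ for every pull-back square.
\end{prop}

\begin{proof}
  A homotopy of $u$ or a path of multiplications gives a homotopy of
  $f^c_\bullet u$. For an embedding $j$, naturality and
  \eqref{multilinear} give
  $f^c_\bullet(j_*u) = (f_\oplus j)_* f^c_\bullet u$. By Lemma
  \ref{class}, the class $[f^c_\bullet u]$ therefore depends only on $f$
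  and $[u]$.

  We are thus free to choose convenient multiplications. The unit of
  $\CO$ is a multiplication for the identity map, and it shows that
  $\id_\bullet = \id$. If $c$ and $d$ are multiplications for
  $f \colon X \to Y$ and $h \colon Y \to Z$, then the operad composites
  $d_z \circ (c_y)_{y \in h^{-1}(z)}$ form a multiplication $d \circ c$
  for $hf$, and
  $h^d_\bullet f^c_\bullet u = (hf)^{d \circ c}_\bullet u$. In a
  pull-back square, identifying fibers turns $c$ into a multiplication
  $c'$ for $f'$ with $c'_{y'} = c_{k(y')}$, and
  $(f')^{c'}_\bullet k'^*u = k^* f^c_\bullet u$.
\end{proof}

\begin{prop}
\label{distributive}
  For the exponential diagram of $A \xrightarrow{p} X \xrightarrow{f} Y$
  we have $f_\bullet p_+ = q_+ f'_\bullet e^*$.
\end{prop}

\begin{proof}
  Represent an element of $\widetilde T(A)$ by a $p$-disjoint family $u$
  of level $p^*V$. Choose a multiplication $c$ for $f$, and pull it back
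  along $q$ to a multiplication $c'$ for $f'$. The family
  $m = (f')^{c'}_\bullet e^*u$ has level $q^*f_\oplus V$ and is given by
  $$m_{(y,s)}(v) = c_y\bigl(u_{s(x)}(v_x)\bigr)_{x \in f^{-1}(y)}.$$
  We claim that $m$ is $q$-disjoint and that
  $q_+m = f^c_\bullet p_+u$. Fix $y \in Y$ and $v \in (f_\oplus V)_y$.

  Suppose that for some $x \in f^{-1}(y)$ the point $v_x$ lies in the
  support of no $u_a$ with $p(a) = x$. Then $(f^c_\bullet p_+u)_y(v)$
  and all the $m_{(y,s)}(v)$ are the base point, since each has a base
  point as its $x$-th factor.

  Otherwise, for each $x \in f^{-1}(y)$ there is exactly one element
  $s_0(x) \in p^{-1}(x)$ such that $v_x$ lies in the support of
  $u_{s_0(x)}$. For $s \ne s_0$ some factor of $m_{(y,s)}(v)$ is the
  base point, and so is $m_{(y,s)}(v)$. For $s = s_0$ we have
  $$m_{(y,s_0)}(v) = c_y\bigl((p_+u)_x(v_x)\bigr)_{x \in f^{-1}(y)}
    = (f^c_\bullet p_+u)_y(v).$$
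  This proves the claim, and we pass to classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Properties (1), (2) and (4) of Lemma \ref{axioms} follow from
  \eqref{colimit} and Propositions \ref{additive} and
  \ref{multiplicative}. Property (3) is Proposition \ref{distributive}.
  The restrictions and transfers have been identified with the usual
  ones, and $\nabla_\bullet$ is by its formula the usual product. A map
  of $\CO$-algebras preserves $p$-disjoint families and commutes with
  the three operations on families, which gives naturality.
\end{proof}

\section{Witt Vectors}
\label{secwitt}

The functor $S \mapsto S(G/e)$ from Tambara functors to commutative
rings with an action of $G$ has a left adjoint $L$. Brun shows in
\cite{BrunWitt} that if $G$ acts trivially on $R$, then there is a
natural isomorphism of rings $\W_G(R) \cong L(R)(G/G)$. This purely
algebraic result was not used above.

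\begin{proof}[Proof of Corollary \ref{witt}]
  By Theorem \ref{main}, the inclusion of $R$ in
  $\pi_0(T) = \widetilde T(G/e)$ is adjoint to a morphism of Tambara
  functors $L(R) \to \widetilde T$. Evaluate it at $G/G$.
\end{proof}

\begin{remark}
  The introduction of the preprint \cite{Brun} states the corollary with
  $\pi_0(T)$ in place of $R$. The two agree in the examples considered
  there, but in general one has to pass to invariants. For $G$ of order
  two, let $T$ be a commutative ring spectrum realizing the fixed point
  Tambara functor of complex conjugation on $\CC$; it exists by
  \cite{Ullman}. Then $\pi_0^G(T) = \R$, and there is no ring
  homomorphism from $\W_G(\CC) \cong \CC \times \CC$ to $\R$.
\end{remark}

\end{document}
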